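\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{{\bf n}}
\newcommand{\be}{{\bf e}_3}
\newcommand{\bW}{{\bf W}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\Ncs}{N_{\rm CS}}

\begin{document}

\title{\bf String-Mediated Electroweak Baryogenesis\\ Without a Sphaleron Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reexamine electroweak baryogenesis by nonsuperconducting cosmic strings.
The scenario has been excluded on two grounds: the strings are too narrow to
contain a sphaleron, and the asymmetry they make is at least ten orders of
magnitude too small. We show that width is no obstacle if the string carries
half a flux quantum for the Higgs doublet. For any Higgs mass, the barrier to
baryon number violation on such a string is at most of order $\theta_W$. It is
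exactly zero at $\theta_W=0$, however large the Higgs condensate, and at the
physical couplings it is at most 28\% of the bulk sphaleron energy. We then
recompute the asymmetry without assuming a barrier, and with the long-lived
loops of the network included. Loops raise the largest yield by two to four
orders of magnitude. Even so, we find $n_B/s\lesssim2\times10^{-15}$ for every
tension, with unsuppressed baryon number violation and a CP asymmetry of order
one.
\end{abstract}

\section{Introduction}

The ratio of baryon number to entropy in the Universe is
$Y_B\simeq8.7\times10^{-11}$. The Standard Model violates baryon number rapidly
at high temperature, but its electroweak transition is a crossover, and the
plasma is still very near equilibrium when sphalerons freeze out at
$T_*\simeq132$ GeV \cite{DRT}. Topological defects could supply the missing
departure from equilibrium \cite{BDT}. If baryon number is still violated on a
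defect below $T_*$, its motion through the plasma can leave a net asymmetry
behind. The version with domain walls is under active study \cite{walls}. Here we
consider strings.

The standard analysis of this case is that of Cline, Espinosa, Moore and Riotto
\cite{CEMR}, reviewed in \cite{Espinosa}. They write the Chern-Simons diffusion
constant per unit length as $\Gamma_l=\kappa_l\alpha_w^2T^2$, and a barrier
height as
\begin{equation}
E_{\rm sph}=\frac{4\pi\phi_0}{g}\,B\,,
\label{Bdef}
\end{equation}
where $\phi_0$ is the Higgs condensate. In the bulk, $B\simeq1.9$ \cite{KM}. Their
argument has two steps.
\begin{enumerate}
\item Symmetry is restored only within $\sim1/g\phi_0$ of the string, while an
unsuppressed sphaleron has size $1/\alpha_wT$. Baryon number violation should
therefore be inefficient and should shut off quickly as $\phi_0/T$ grows. They
found at least 0.7 of the bulk barrier on thin strings of integer flux, and 0.49
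on a tuned fat string. Among thin strings the fastest rate was on the half-flux
string of \cite{PD}, for which a simulation at $\theta_W=0$ gave
$\kappa_l\simeq0.06$ at $\phi_0=T$.
\item The chemical potential on a string of speed $v$ is $\mu=Kv^2T$. A network
with a single length scale, acting for one Hubble time, then gives
$Y_B\propto\kappa_lK\,T_*/m_{\rm pl}$, at least ten orders of magnitude below
observation.
\end{enumerate}
Barriers on the ordinary $Z$ string had been estimated earlier by Perkins
\cite{Perkins} and Soni \cite{Soni}. They found large reductions, but that string
is unstable at the physical couplings, and Perkins left open what the barrier
should be measured from.

In this paper we revise both steps. Our main result is a bound on the barrier on
the half-flux string, a background which we show to be stable. For every Higgs
mass,
\begin{equation}
B=0\quad(\theta_W=0)\,,\qquad\qquad B<0.53\quad(\sin^2\theta_W=0.23)\,.
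\label{headline}
\end{equation}
The bound for general angle, and for flux near one half, is eq.~(\ref{main}). It
follows from an explicit path in the full gauge-Higgs theory, with no derivative
expansion and no numerical input. Thus the theory simulated in \cite{CEMR} has no
classical barrier on a long string at any $\phi_0/T$, although the string is as
narrow as they say. The second step must then be redone with a rate that need not
shut off. It also omits the loops which hold most of the length of a scaling
network. With both changes the largest yield scales as $(T_*/m_{\rm pl})^{2/3}$,
and it is still too small.

The barrier disappears because the flux has an orientation in isospin space. Such
orientational modes are familiar from non-Abelian vortices in supersymmetric
theories \cite{nonabelian}. We borrow from that literature the form of the
longitudinal gauge field \cite{SY} and the idea that lumps on a vortex are
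instantons of the bulk theory \cite{lumps}. The closest electroweak precedent is
the work of Eto, Kurachi and Nitta on global strings with two Higgs doublets
\cite{EKN}. These have a sphere of orientations which is lifted by hypercharge,
and their kinks are Nambu monopoles \cite{EHKN}. Related solitons occur on inert
doublet interfaces \cite{Nitta}. The $O(3)$ model was introduced as an analogue
of electroweak baryon number violation by Mottola and Wipf \cite{MW}. What we add
is that the one-doublet string of \cite{PD,CEMR} has this structure, and the
resulting bounds on its barrier and rate.

Section 2 derives the bound on the barrier, and section 3 discusses the rate.
Section 4 computes the yield of a network, and section 5 contains our
conclusions. The properties of the straight string that we need are proved in the
appendix.

\section{The barrier on a string of fractional flux}

\subsection{The string background}

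Let a scalar of charge $q_s$ break an extra $U(1)'$ far above the weak scale, and
let the Higgs doublet have charge $q_\phi$. We denote by $\nu$ the distance from
$q_\phi/q_s$ to the nearest integer, and put $\delta=\frac12-\nu$. The half-flux
string has $\delta=0$. As in \cite{CEMR}, we take the core to have zero radius and
use the energy
\begin{equation}
E=\int d^3x\left[\frac{\bF_{ij}^2}{4g^2}+\frac{Y_{ij}^2}{4g'^2}+|D_i\Phi|^2
+\lambda\left(\Phi^\dagger\Phi-\Phi_0^2\right)^2\right],
\label{energy}
\end{equation}
with $D=\partial-\frac i2(\bW\cdot\bs+Y)$ and $\phi_0^2=2\Phi_0^2$. The string lies
on the $z$ axis. We absorb the $U(1)'$ field into $Y$, so that in a regular gauge
$\bW$ and $Y+2\nu\,d\theta$ are nonsingular there. The axis itself is excluded
from the integral. Components labelled $\theta$ are coefficients of $d\theta$. We
write $s_W$, $c_W$ for the sine and cosine of $\theta_W$, and $g_Z=g/c_W$.

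The flux is screened by a $Z$ field \cite{PD}. The profiles $w(r)$ and
$h(r)=|\Phi|/\Phi_0$, with $w(0)=h(\infty)=1$ and $w(\infty)=h(0)=0$, minimize
\begin{equation}
\tau_Z=2\pi\int r\,dr\left[\frac{2\nu^2w'^2}{g_Z^2r^2}+\Phi_0^2h'^2
+\frac{\nu^2\Phi_0^2h^2w^2}{r^2}+\lambda\Phi_0^4(h^2-1)^2\right].
\label{tension}
\end{equation}
In the appendix we show that no configuration, symmetric or not, has less energy
per unit length. We also show that $w$ is decreasing and that, for all $\lambda$,
\begin{align}
\int r\,dr\left(w'^2+m_Z^2h^2w^2\right)&=1\,,\label{P1}\\
\int\frac{dr}{r}\,w'^2&\le\frac{m_Z^2}{2}\,,\label{P2}\\
\int\frac{dr}{r}\,w^2(1-w)^2&\le\ln\frac98\,.\label{P3}
\end{align}
Nothing else about the profiles will be needed at half flux.

By the barrier we mean the usual minimax. We take closed paths which start and
end at the straight string and have $|\Delta\Ncs|=1$, record the largest energy
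above that of the string on each path, and take the infimum over paths. Since the
string is the ground state, $B\ge0$.

\subsection{Rotating the flux}

Choose any unit vector field $\bn(z)$ equal to $\be$ at large $|z|$, and define
$u=1-n_3$ and $\bA_z=\partial_z\bn\times\bn$. Then $|\bA_z|=|\partial_z\bn|$ and
$\bA_z\times\bn=-\partial_z\bn$. Consider the fields
\begin{equation}
\Phi=\Phi_0h\begin{pmatrix}0\\1\end{pmatrix},\qquad
\bW_\theta=w\,\bn+a\,\be\,,\qquad \bW_z=w\,\bA_z\,,\qquad
Y_\theta=a+2\delta\,w\,,
\label{ansatz}
\end{equation}
with all other components zero and
\begin{equation}
a=k(1-w)-s_W^2\,u\,\chi\,,\qquad k=s_W^2+2\delta c_W^2\,,\qquad
\chi=w_\epsilon-w\,.
\label{adef}
\end{equation}
Here $w_\epsilon(r)=w(\epsilon r)$, and $0<\epsilon<1$ is a free parameter. The term
in $\chi$ lets the photon field adjust to $\bn$ near the string, and returns the
extra magnetic flux at $r\sim1/\epsilon m_Z$.

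These fields are written in a singular gauge. The regular fields are obtained by
acting with $\exp[-i\theta(1+\bn\cdot\bs)/2]$, which is single valued on the
doublet. On the axis this sends $\bW_\theta$ from $\bn$ to $0$ and $Y_\theta$ from
$2\delta$ to $-2\nu$. It leaves $\bW_z$ unchanged there, because $\bn$ is
covariantly constant along the axis. So every $\bn(z)$ gives an allowed
configuration on the same string, and $\bn=\be$ gives the straight string itself.

The nonzero field strengths are
\begin{align}
\bF_{r\theta}&=w'\bn+\partial_ra\,\be\,,&Y_{r\theta}&=\partial_ra+2\delta w'\,,
&\bF_{rz}&=w'\bA_z\,,\nonumber\\
\bF_{z\theta}&=\bG+\partial_za\,\be\,,&Y_{z\theta}&=\partial_za\,,
\end{align}
where $\bG=w(1-w)\partial_z\bn+wa\,\bA_z\times\be$. The Higgs gradient energy is
$\Phi_0^2[h'^2+\frac14h^2|\bW-Y\be|^2]$. We treat the transverse and longitudinal
terms in turn.

For the transverse terms, substituting eq.~(\ref{adef}) gives
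\begin{align}
\bF_{r\theta}^2+\frac{c_W^2}{s_W^2}Y_{r\theta}^2
&=4\nu^2c_W^2w'^2+2ku\,w'^2+s_W^2u^2\left(w_\epsilon'^2-w'^2\right),\\
|\bW_\theta-Y_\theta\be|^2&=4w^2\left(\nu^2+\delta u\right).
\end{align}
The parts independent of $u$ reproduce $\tau_Z$. Since
$\int w_\epsilon'^2dr/r=\epsilon^2\int w'^2dr/r$, the remaining energy per unit
length is
\begin{equation}
\frac{\pi}{g^2}\left[2ku-s_W^2(1-\epsilon^2)u^2\right]\int\frac{dr}{r}\,w'^2
+\pi\phi_0^2\,\delta Ju\,,\qquad J\equiv\int\frac{dr}{r}\,h^2w^2\,.
\end{equation}
The bracket is nonnegative because $k\ge s_W^2$ and $0\le u\le2$. By
eq.~(\ref{P2}), with $m_Z=g_Z\phi_0/2$, this energy is at most
\begin{equation}
V=\frac{\pi\phi_0^2}{8}\left\{\tan^2\theta_W\left[2u-(1-\epsilon^2)u^2\right]
+4\delta(1+2J)\,u\right\}.
\label{V}
\end{equation}

The longitudinal terms come from $\bF_{rz}$, $D_z\Phi$, $\bF_{z\theta}$ and
$Y_{z\theta}$. Per unit length they add up to
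\begin{equation}
\frac{\pi}{g^2}\left\{(\partial_z\bn)^2\!\int r\,dr\left(w'^2+m_W^2h^2w^2\right)
+\int\frac{dr}{r}\left[\bG^2+2G_3\,\partial_za
+\frac{(\partial_za)^2}{s_W^2}\right]\right\}.
\end{equation}
The first integral is at most 1, by eq.~(\ref{P1}). Next, $0\le\chi\le1-w$ implies
$|a|\le k(1-w)$. Hence $|\bG|\le(1+k)w(1-w)|\partial_z\bn|$, and eq.~(\ref{P3})
bounds the $\bG^2$ term. Finally, $G_3=w(1-w)\partial_zn_3$ and
$\partial_za=s_W^2\chi\,\partial_zn_3$, so the last two terms in square brackets are
\begin{equation}
s_W^2(\partial_zn_3)^2\,\chi\left[\chi+2w(1-w)\right]
\le\frac98\,s_W^2(\partial_z\bn)^2\,\chi\,.
\end{equation}
Here we used $(1-w)(1+2w)\le9/8$. Frullani's integral gives
$\int\chi\,dr/r=\ln(1/\epsilon)$.

Altogether, the energy above that of the straight string obeys
\begin{equation}
\Delta E\le\int dz\left[\frac\beta2(\partial_z\bn)^2+V\right],\qquad
\beta=\frac{2\pi b}{g^2}\,,
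\label{sigma}
\end{equation}
with
\begin{equation}
b=1+(1+k)^2\ln\frac98+\frac98\,s_W^2\ln\frac1\epsilon\,.
\label{b}
\end{equation}
This holds however rapidly $\bn$ varies. The potential vanishes at
$\theta_W=\delta=0$, and the reason is a symmetry. At half flux the string only
makes the doublet antiperiodic. That condition is the same for $\Phi$ and
$i\sigma_2\Phi^*$, so it preserves the custodial $SU(2)$, which rotates $\bn$.

\subsection{Chern-Simons number}

Now let $\bn$ depend periodically on a path parameter $t$. We add the component
$\bW_t=w\,\partial_t\bn\times\bn$, which keeps the field regular on the axis. Put
$j=\bn\cdot(\partial_t\bn\times\partial_z\bn)$, and first set $a=0$. Then
$\bF_{tz}=(w^2-2w)j\,\bn$, and
\begin{align}
\bF_{r\theta}\cdot\bF_{tz}-\bF_{rt}\cdot\bF_{\theta z}+\bF_{rz}\cdot\bF_{\theta t}
&=j\left[w'(w^2-2w)-2w'w(1-w)\right]\nonumber\\
&=j\,\frac{d}{dr}\left(w^3-2w^2\right).
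\end{align}
The radial integral of the last factor is 1, so
\begin{equation}
\Delta\Ncs=\frac{1}{16\pi^2}\int F^a\wedge F^a=\frac{1}{4\pi}\int dt\,dz\;j\,.
\label{degree}
\end{equation}
This is the number of times $\bn(t,z)$ covers the sphere.

Restoring $a$ adds the exact form $2\,d(a\,d\theta\wedge F^3)$ to $F^a\wedge F^a$.
It gives no boundary term, since $a=0$ on the axis and the $t$ components of $\bF$
vanish at large $r$ and large $|z|$. Hypercharge does not contribute to the
anomaly, because $Y\propto d\theta$ implies $dY\wedge dY=0$. Each covering of the
sphere therefore changes baryon number by three units.

\subsection{Height of the barrier}

Let $\vartheta,\varphi$ be the polar angles of $\bn$, so that $u=1-\cos\vartheta$.
Let $\Theta(x)$ decrease from $\pi$ at $x=0$ to $0$ at infinity, according to
$\frac12\beta\Theta'^2=V(\Theta)$. We take
\begin{equation}
\vartheta=\Theta(|z|+x_0)\,,\qquad \varphi=0\ \ (z<0)\,,\qquad
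\varphi=\varphi_0\ \ (z>0)\,,
\end{equation}
and proceed in three stages.
\begin{enumerate}
\item Lower $x_0$ from infinity to zero, with $\varphi_0=0$. This pulls the middle
of the string to the south pole.
\item Raise $\varphi_0$ from $0$ to $2\pi$. The field stays continuous, since
$\bn(0)=-\be$, and the energy does not change.
\item Raise $x_0$ back to infinity.
\end{enumerate}
The first and last stages sweep out no area, and the second covers the sphere
once. The corner at $z=0$ can be rounded, and the tails cut off, at an arbitrarily
small cost in energy. By eq.~(\ref{sigma}), the energy along the path never exceeds
$2\int_0^\pi\sqrt{2\beta V}\,d\vartheta$.

To do the integral we use $2u-(1-\epsilon^2)u^2=\sin^2\vartheta+\epsilon^2u^2$, and
separate the two terms of $V$ with $\sqrt{X+X'}\le\sqrt X+\sqrt{X'}$. In the
normalization of eq.~(\ref{Bdef}), the result is
\begin{equation}
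B\le\sqrt{\frac b2}\left[\left(1+\frac{\epsilon^2\,{\rm arccosh}(1/\epsilon)}
{\sqrt{1-\epsilon^2}}\right)\tan\theta_W+\sqrt{8\delta(1+2J)}\,\right]
\label{main}
\end{equation}
for every $0<\epsilon<1$, with $b$ given by eq.~(\ref{b}). At $\delta=0$ the right
side does not depend on the Higgs mass.

At the physical angle, $s_W^2=0.23$, we choose $\epsilon=1/8$. Then $b=1.716$, the
factor in parentheses is $1.044$, and $\tan\theta_W=0.5465$. This gives $B<0.53$,
as stated in eq.~(\ref{headline}). The barrier is at most 2.5 TeV at zero
temperature, against 9 TeV in the bulk. At freeze-out, where $\phi_0\simeq1.2\,T$,
it is at most about $12\,T$, against $44\,T$. For small angles, the choice
$\epsilon=s_W$ gives $B\le0.75\,\theta_W\,[1+O(\theta_W^2|\ln\theta_W|)]$.

At $\theta_W=\delta=0$ we have $V=0$, and we may take $\Theta$ to be linear. If the
path disturbs a length $\ell$ of string, then $|\partial_z\bn|\le2\pi/\ell$ and
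\begin{equation}
\Delta E\le\frac{2\pi^2\beta}{\ell}=\frac{4\pi^3(1+\ln\frac98)}{g^2\ell}
<\frac{139}{g^2\ell}\,.
\label{box}
\end{equation}
This is independent of $\phi_0$ and tends to zero as $\ell$ grows. Hence $B=0$.

The effect does not require the flux to be exactly one half. Eq.~(\ref{tension})
gives $J\le\tau_Z/\pi\nu^2\phi_0^2$, which stays finite as $\delta\to0$, so detuning
adds only $O(\sqrt\delta)$ to the bound. A core of radius $r_0$ alters the energy
per unit length by an amount of order $\phi_0^2m_Zr_0$. We therefore expect it to
act like $\delta\sim m_Zr_0$, which is negligible for strings formed at a high
scale.

At $\theta_W\neq0$, the two halves of the configuration in stage 2 are a Nambu
monopole and antimonopole \cite{Nambu} threaded on the string. All of the energy
goes into creating them. The change of $\Ncs$ is made by twisting one relative to
the other, as for the $Z$ string segments of \cite{VF}, and on this path the twist
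costs nothing.

\section{The rate of baryon number violation}

A vanishing barrier does not by itself imply a large rate, since the paths of low
energy might carry little thermal weight. In this section we show that this does
not happen within a model of the long wavelength dynamics, and we compare with
the lattice. We set $\theta_W=\delta=0$ throughout.

\subsection{A lower bound on the diffusion constant}

We keep only the light field $\bn$, with energy
$E=\frac\beta2\int(\partial_z\bn)^2dz$. In equilibrium $\bn(z)$ is a Brownian path on
the sphere, with correlation length
\begin{equation}
\xi=\frac{\beta}{T}\simeq\frac{1}{2\alpha_wT}\,.
\end{equation}
This is the magnetic length of the symmetric phase, however large $\phi_0$ may be.
Dropping the heavy fields is justified when $m_W\xi\simeq\pi\phi_0/gT$ is large. We
model the plasma by a local friction $\gamma$, so that
$\gamma\,\partial_t\bn=-\delta E/\delta\bn$ plus thermal noise.

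Let $\omega(\delta\bn)=\frac1{4\pi}\int\bn\cdot(\delta\bn\times\partial_z\bn)\,dz$ be
the change in $\Ncs$ under a variation $\delta\bn$. For reversible dynamics the
diffusion constant on a string of length $L\gg\xi$ is given by the standard
variational formula \cite{KV},
\begin{equation}
\Gamma_lL=\frac{2T}{\gamma}\,\inf_{\cal F}
\left\langle\|\omega-d{\cal F}\|^2\right\rangle .
\label{var}
\end{equation}
Here ${\cal F}[\bn]$ runs over single-valued functionals, the average is thermal,
and the norm is that of $L^2(dz)$. The estimate below does not involve the short
distance cutoff, so we work directly in the continuum.

We attach to each thermal configuration a closed path with $|\Delta\Ncs|=1$. On a
segment $0\le z\le\ell$, let $\bn_t(z)=R_t(z)\bn(z)$ for $0\le t\le1$, where $R_t(z)$
is the rotation given by the unit quaternion
\begin{equation}
\left(\cos^2\psi+\sin^2\psi\cos2\pi t\,,\ \ \sin\psi\sin2\pi t\,,\ \
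\sin\psi\cos\psi\,(1-\cos2\pi t)\,,\ \ 0\right).
\end{equation}
We take $\psi=\frac\pi2(1-z/\ell)$ and put the first imaginary axis along $\bn(0)$.
Both ends of the segment then stay fixed, and $R_0=R_1=1$. For constant $\bn$, the
map $\bn_t(z)$ is the Hopf projection of a disc bounded by one fibre, so it has
degree $\pm1$. By continuity the same is true for any $\bn(z)$. Differentiating the
quaternion shows that the angular velocities in $t$ and $z$ obey $|\bO_t|\le4\pi$
and $|\bO_z|\le2\pi/\ell$.

The distribution of $\bn_t$ is the thermal one multiplied by
\begin{equation}
\rho_t=\exp\left[\xi\int{\bf X}\cdot d\bn-\frac\xi2\int{\bf X}^2dz\right],
\qquad{\bf X}=\bO_z\times\bn\,,
\end{equation}
where the exponent is the change in $-E/T$ on undoing the rotation. Since
${\bf X}$ has no divergence on the sphere, the first integral may be read in the
It\^o sense. Now $\rho_t^2$ is an exponential martingale of unit mean times
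$\exp(\xi\int{\bf X}^2dz)$. Therefore
$\langle\rho_t^2\rangle\le\exp(4\pi^2\xi/\ell)$.

For any ${\cal F}$, the integral of $\omega-d{\cal F}$ around the path is $\pm1$,
and $\|\partial_t\bn_t\|\le4\pi\sqrt\ell$. Averaging and using the Schwarz
inequality,
\begin{equation}
1\le4\pi\sqrt\ell\int_0^1dt\,\bigl\langle\rho_t\,\|\omega-d{\cal F}\|_\ell\bigr\rangle
\le4\pi\sqrt\ell\;e^{2\pi^2\xi/\ell}\,
\bigl\langle\|\omega-d{\cal F}\|_\ell^2\bigr\rangle^{1/2},
\end{equation}
where the subscript restricts the norm to the segment. We add up $L/\ell$ disjoint
segments and choose $\ell=2\pi^2\xi$. Eq.~(\ref{var}) then gives
\begin{equation}
\Gamma_l\ge\frac{e^{-2}}{32\pi^6}\,\frac{T^3}{\gamma\beta^2}\,.
\label{rate}
\end{equation}

The numerical constant is crude. What matters is that there is no Boltzmann
factor. If the friction is Ohmic, we estimate $\gamma\sim\sigma\beta$, with a color
conductivity $\sigma\sim T$ up to logarithms \cite{Bodeker}. The right side is then
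of order $\alpha_w^3T^2$. That is parametrically the rate in a tube of symmetric
phase of diameter $1/\alpha_wT$, which is the standard for an unsuppressed string
in \cite{CEMR}.

\subsection{Comparison with the lattice}

The simulations of \cite{CEMR} used $\theta_W=0$, half flux, and strings of length
$12.8/g^2T$ and $14.4/g^2T$. At $\phi_0=T$ they gave $\kappa_l=0.051\pm0.012$ and
$0.073\pm0.026$ respectively. At $\phi_0=1.4\,T$ the result was $0.028\pm0.008$.
This drop was read as the beginning of a rapid shutoff.

Eq.~(\ref{box}) suggests a different reading. On strings of these lengths the
classical barrier is at most $10.9\,T$ and $9.7\,T$, for all $\phi_0$. The bulk
barrier rises from $36\,T$ to $51\,T$ between the two values of $\phi_0$, so the
bulk Boltzmann factor falls by more than $10^6$. The measured rate fell by about
2, which is consistent with a barrier that does not grow. We predict that in this
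theory, on a string much longer than $\xi$, the rate varies at most as a power of
$\phi_0/T$.

\medskip
{\large Interpretation: Why Width Does Not Matter}
\medskip

In the bulk, a transition must build up both the electric and the magnetic field
in $\bF\wedge\bF$. This is cheap only in a region which is large in all three
directions. On the string, the magnetic flux through the transverse plane is
already present and has been paid for by the tension. Only the field in the $tz$
plane remains to be supplied. The transition needs a size $1/\alpha_wT$ in just one
direction, and along the string there is always room.

\section{Baryogenesis by a network with loops}

We can no longer rely on $\kappa_l$ falling quickly below $T_*$. We therefore let it
keep its largest value at all lower temperatures. Unlike section 2, this section
is an estimate, made within the standard description of a string network. We take
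from \cite{CEMR} the production law
\begin{equation}
\frac{dN_B}{dL\,dt}=1.5\,\kappa_l\,\alpha_w^2T^2\,Kv^2\,,
\end{equation}
in which $K\lesssim1$ in general and $K\lesssim10^{-2}$ in realistic models.

Write the length of string per unit volume as ${\cal L}H^2$, counting length as
energy divided by the tension $\tau$. With $\langle v^2\rangle=1/2$,
$\alpha_w=1/30$ and $g_*=106.75$,
\begin{equation}
Y_B\simeq3.3\times10^{-21}\,\kappa_lK\int_0^{T_*}\frac{dT}{T_*}\,{\cal L}(T)\,.
\label{yield}
\end{equation}
For long strings ${\cal L}\lesssim10^2$, and a friction dominated network gives a
similar yield \cite{CEMR}. Loops were shown there to be unimportant when friction
dominates. In the scaling regime, however, they oscillate for many Hubble times and
accumulate.

The friction coefficient is $\eta=\eta_0T^3$, and it is present long before the
electroweak epoch, because particles scatter from the fractional flux
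\cite{Vilenkin}. At half flux the Higgs doublet alone contributes
$\eta_0=8\zeta(3)/\pi^2\simeq1$, so $\eta_0\gtrsim1$. The network scales once
$x\equiv\tau H/\eta$ exceeds unity, and $x\propto1/T$.

We use the loop distribution of \cite{BOS}. Loops are born at time $t_i$ with length
$l_i\simeq0.1\,t_i$, and their number density at time $t$ is
$0.18\,t^{-3/2}l_i^{-5/2}dl_i$. They shrink by friction and gravitational radiation
\cite{friction},
\begin{equation}
\frac{dl}{dt}=-\frac{\eta}{2\tau}\,l-\Gamma_gG\tau\,,\qquad\Gamma_g\simeq50\,.
\end{equation}
For $x\gg1$ friction acts early and radiation late, so that
$l\simeq l_ie^{-y}-\Gamma_gG\tau t$ with $y=1/[2x(t_i)]$. Changing variables by
$l_i=0.1\,t/(2xy)^2$ and using $t=1/2H$, we find
\begin{equation}
{\cal L}\simeq9.1\,x\int_0^\infty dy\left(e^{-y}-40\,\Gamma_gG\tau\,x^2y^2\right)_+
\le\min\left(9.1\,x\,,\ \frac{0.96}{\sqrt{\Gamma_gG\tau}}\right),
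\label{loops}
\end{equation}
where the subscript denotes the positive part. Loops with $y\gtrsim1$ are born
before scaling is reached. They are damped exponentially, and make the coefficient
uncertain by a factor of order one.

The first limit in eq.~(\ref{loops}) grows with the tension and the second falls.
At $T_*$ we have $G\tau=6.3\times10^{-19}\eta_0\,x$, and the two limits meet at
\begin{equation}
G\tau_c\simeq4.5\times10^{-14}\,\eta_0^{2/3}\,,\qquad
{\cal L}_c\simeq6.4\times10^5\,\eta_0^{-1/3}\,.
\end{equation}
Parametrically, ${\cal L}_c\propto(m_{\rm pl}/T_*)^{1/3}$. For $\tau\ge\tau_c$ the
integral in eq.~(\ref{yield}) is at most ${\cal L}_c$. For $\tau=f\tau_c$ with $f<1$,
it is at most
\begin{equation}
{\cal L}_c\,f\left(1+\tfrac32\ln\tfrac1f\right)\le\tfrac32\,e^{-1/3}{\cal L}_c
<1.1\,{\cal L}_c\,.
\end{equation}
For every tension, therefore,
\begin{equation}
Y_B\lesssim2\times10^{-15}\,\kappa_lK\,\eta_0^{-1/3}\,,
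\label{final}
\end{equation}
which scales as $(T_*/m_{\rm pl})^{2/3}$.

The bound is nearly reached if loops decay only in these two ways. At $\tau=\tau_c$
and $T=T_*$ the $y$ integral equals $0.49$, so ${\cal L}$ is a few thousand times the
long string value. Particle emission can only lower it. With a cusp in every
oscillation, $dl/dt\sim-(r_0/l)^{1/2}$ with $r_0\sim\tau^{-1/2}$ \cite{cusps}, and loops
shorter than $r_0^{1/3}t^{2/3}$ have disappeared. This limits ${\cal L}$ to about
$(t/r_0)^{1/6}\simeq2\times10^4$, still two orders of magnitude above the long
strings.

For the optimistic values of \cite{CEMR}, $\kappa_l=0.1$ and $K=10^{-2}$,
eq.~(\ref{final}) falls short of observation by seven to eight orders of
magnitude. Even for $\kappa_l=K=1$ it falls short by more than four.

\section{Conclusion}

A cosmic string need not be wide to violate baryon number efficiently. On the
half-flux string the barrier is controlled by the breaking of custodial symmetry.
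It vanishes at $\theta_W=0$, and at the physical angle it is below
$0.53\times4\pi\phi_0/g$ for every Higgs mass. These statements are proved for the
classical gauge-Higgs theory with a thin core. For $\theta_W\neq0$ we have only an
upper bound, and the true barrier may be lower. The power law bound on the rate,
eq.~(\ref{rate}), assumes the Langevin model of section 3. It could be tested with
longer lattices, which should also include hypercharge, since setting
$\theta_W=0$ changes the problem qualitatively.

This does not rescue string-mediated baryogenesis. The margin of ten orders of
magnitude does not survive the inclusion of loops, but the failure of the
mechanism does. It now rests on eq.~(\ref{final}), which holds for a standard
network of any tension and requires no suppression of sphalerons at any
temperature.

\appendix
\section{Properties of the straight string}

{\it Profiles.} A minimizer of eq.~(\ref{tension}) exists by the usual direct method
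for radial vortices \cite{BC}, which does not require integer flux. It has
$0\le w,h\le1$, since truncation lowers the energy, and it satisfies
\begin{equation}
\left(\frac{w'}{r}\right)'=\frac{m_Z^2h^2w}{r}\,,\qquad
\frac{(rh')'}{r}=h\left[\frac{\nu^2w^2}{r^2}-2\lambda\Phi_0^2(1-h^2)\right].
\label{eom}
\end{equation}
Both $w$ and $h$ are positive for $r>0$. Near the axis $h\propto r^\nu$ and
$1-w\propto r^2$, and $w$ decays exponentially at infinity. The first equation
shows that $w'/r$ increases to zero, so $w'<0$.

If $h$ were not monotonic, it would have a local maximum followed by a lower local
minimum. The bracket in eq.~(\ref{eom}) would be nonpositive at the first point and
nonnegative at the second. But $w/r$ and $h$ are both smaller at the second point,
so the bracket is strictly smaller there. Hence $h'\ge0$.

{\it The three integrals.} By eq.~(\ref{eom}),
$r(w'^2+m_Z^2h^2w^2)=(rww')'-(w^2)'$, which gives eq.~(\ref{P1}). Next let
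$p=-w'/r$. Integrating by parts,
\begin{equation}
\int p^2r\,dr=-\int r^2pp'\,dr=m_Z^2\int h^2(-ww')\,dr\le\frac{m_Z^2}{2}\,,
\end{equation}
which is eq.~(\ref{P2}).

For the third, let $q=-w'/w>0$. Then $q'=q^2+q/r-m_Z^2h^2$, and
\begin{equation}
q''=\left(2q+\frac1r\right)q'-\frac{q}{r^2}-m_Z^2(h^2)'\,.
\end{equation}
If $q'$ were negative anywhere, $q''$ would be negative from there on, and $q$ would
reach zero, which is impossible. So $q$ is nondecreasing, and
$-\ln w=\int_0^rq\,dr\le rq$. Using $dr/r=-dw/(rqw)$, we obtain
\begin{equation}
\int\frac{dr}{r}\,w^2(1-w)^2\le\int_0^1\frac{w(1-w)^2}{-\ln w}\,dw
=\ln\frac32+\ln\frac34=\ln\frac98\,.
\end{equation}

{\it Stability.} Take an arbitrary configuration and a plane of constant $z$. The
holonomy of the doublet around a circle of radius $r$ has eigenvalues
$e^{2\pi i\zeta_\pm}$. Let $D(r)$ be the smallest distance from either of
$\zeta_\pm$ to an integer, so that $D(0)=\nu$. We denote angular averages by a bar,
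and define $\tilde h$ by $\overline{|\Phi|^2}=\Phi_0^2\tilde h^2$.

The eigenvalues of $-iD_\theta$ on the circle differ from $-\zeta_\pm$ by integers.
Hence $\overline{|D_\theta\Phi|^2}\ge D^2\Phi_0^2\tilde h^2$. The Schwarz inequality
gives $\overline{|D_r\Phi|^2}\ge\Phi_0^2\tilde h'^2$, and convexity shows that the
averaged potential is at least $\lambda\Phi_0^4(\tilde h^2-1)^2$. Finally, the radial
derivative of the holonomy is the integral of the parallel transported field
strength around the circle, so
\begin{equation}
4D'^2\le\left(\overline{|\bF_{r\theta}|+|Y_{r\theta}|}\right)^2
\le g_Z^2\left(\frac{\overline{\bF_{r\theta}^2}}{g^2}
+\frac{\overline{Y_{r\theta}^2}}{g'^2}\right).
\end{equation}
The energy in the plane is therefore at least the functional (\ref{tension})
evaluated on $w=D/\nu$ and $h=\tilde h$, and so at least $\tau_Z$. The terms of
eq.~(\ref{energy}) with a $z$ index are nonnegative. Thus the straight string is an
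absolute minimum of the energy.

\begin{thebibliography}{99}
\bibitem{DRT} M. D'Onofrio, K. Rummukainen and A. Tranberg, Phys. Rev. Lett. 113
(2014) 141602.
\bibitem{BDT} R. Brandenberger, A.-C. Davis and M. Trodden, Phys. Lett. B335 (1994)
123; R. Brandenberger, A.-C. Davis, T. Prokopec and M. Trodden, Phys. Rev. D53
(1996) 4257.
\bibitem{walls} J. Azzola, O. Matsedonskyi and A. Weiler, JHEP 04 (2025) 103;
arXiv:2604.16603.
\bibitem{CEMR} J. M. Cline, J. R. Espinosa, G. D. Moore and A. Riotto, Phys. Rev.
D59 (1999) 065014, hep-ph/9810261.
\bibitem{Espinosa} J. R. Espinosa, hep-ph/9901310.
\bibitem{KM} F. R. Klinkhamer and N. S. Manton, Phys. Rev. D30 (1984) 2212.
\bibitem{PD} W. B. Perkins and A.-C. Davis, Nucl. Phys. B406 (1993) 377.
\bibitem{Perkins} W. B. Perkins, hep-ph/9506345.
\bibitem{Soni} V. Soni, hep-ph/9505386.
\bibitem{nonabelian} A. Hanany and D. Tong, JHEP 07 (2003) 037; R. Auzzi,
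S. Bolognesi, J. Evslin, K. Konishi and A. Yung, Nucl. Phys. B673 (2003) 187.
\bibitem{SY} M. Shifman and A. Yung, Phys. Rev. D70 (2004) 045004.
\bibitem{lumps} A. Hanany and D. Tong, JHEP 04 (2004) 066; M. Eto, Y. Isozumi,
M. Nitta, K. Ohashi and N. Sakai, Phys. Rev. D72 (2005) 025011.
\bibitem{EKN} M. Eto, M. Kurachi and M. Nitta, arXiv:1805.07015.
\bibitem{EHKN} M. Eto, Y. Hamada, M. Kurachi and M. Nitta, Phys. Lett. B802 (2020)
135220.
\bibitem{Nitta} M. Nitta, arXiv:2610.39173; arXiv:2611.41636.
\bibitem{MW} E. Mottola and A. Wipf, Phys. Rev. D39 (1989) 588.
\bibitem{Nambu} Y. Nambu, Nucl. Phys. B130 (1977) 505.
\bibitem{VF} T. Vachaspati and G. B. Field, Phys. Rev. Lett. 73 (1994) 373.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. 104 (1986) 1.
\bibitem{Bodeker} D. B\"odeker, Phys. Lett. B426 (1998) 351.
\bibitem{Vilenkin} A. Vilenkin, Phys. Rev. D43 (1991) 1060.
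\bibitem{BOS} J. J. Blanco-Pillado, K. D. Olum and B. Shlaer, Phys. Rev. D89 (2014)
023512.
\bibitem{friction} J. Garriga and M. Sakellariadou, hep-th/9303024;
C. J. A. P. Martins and E. P. S. Shellard, Phys. Rev. D54 (1996) 2535;
S. Mukovnikov and L. Sousa, arXiv:2404.13213.
\bibitem{cusps} K. D. Olum and J. J. Blanco-Pillado, Phys. Rev. D60 (1999) 023503.
\bibitem{BC} M. S. Berger and Y. Y. Chen, J. Funct. Anal. 82 (1989) 259.
\end{thebibliography}

\end{document}
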